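\documentclass{amsart}
\usepackage{amssymb,hyperref}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eK}{\mathrm{K}}
\newcommand{\eE}{\mathrm{E}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\sym}{\mathrm{sym}}
\DeclareMathOperator{\sn}{sn}

\begin{document}

\title{Migrating elastic flows for all endpoint distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kemmochi and Miura constructed length-preserving elastic flows of pinned curves that migrate from the upper to the lower half-plane when the endpoints are close, and conjectured that closeness is unnecessary. We prove this conjecture. For every endpoint distance there is a reflectionally symmetric migrating flow, and there is also an open set of migrating initial curves. The same holds for the length-penalized flow with any positive penalty. In that case we also find migrating flows that converge to the segment, answering a question of Miura.
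\end{abstract}

\maketitle

\section{Introduction}

A curve moving by curve shortening cannot leave a half-plane that contains it. Elastic flows are of fourth order and obey no such comparison principle. A problem of Huisken (see \cite[p.~118]{MPP}) asks whether a closed curve can even pass entirely to the other side of a line. A recent criterion excluding this for the free and the length-preserving flows of nearly circular curves is given in \cite{Novaga}. This paper concerns the version for open curves introduced by Kemmochi and Miura \cite{KM}.

Let $I:=(0,1)$ and $\ell\geq0$. We consider families of immersed curves $\gamma:\bar I\times[0,\infty)\to\R^2$ solving
\begin{equation}\label{eq:flow}
\partial_t\gamma=-2\nabla_s^2\kappa-|\kappa|^2\kappa+\lambda\kappa
\end{equation}
under the \emph{natural boundary condition}
\begin{equation}\label{eq:BC}
\gamma(0,t)=(0,0),\qquad \gamma(1,t)=(\ell,0),\qquad \kappa(0,t)=\kappa(1,t)=0.
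\end{equation}
Here $s$ is arclength, $\kappa=\partial_s^2\gamma$, and $\nabla_s$ is the normal part of $\partial_s$. Write $B:=\int_\gamma|\kappa|^2ds$ for the bending energy and $L$ for the length. In the \emph{length-preserving} flow,
\[
\lambda=\lambda(t):=\frac1B\int_\gamma\langle2\nabla_s^2\kappa+|\kappa|^2\kappa,\kappa\rangle\,ds,
\]
so that $L$ is constant and $B$ decreases. In the \emph{length-penalized} flow, $\lambda>0$ is a given constant and $B+\lambda L$ decreases. Let $H_+^\circ$ and $H_-^\circ$ be the open upper and lower half-planes. We say that a solution \emph{migrates} if
\[
\gamma(I\times[0,t_0])\subset H_+^\circ\quad\text{and}\quad\gamma(I\times[t_1,\infty))\subset H_-^\circ\qquad\text{for some }0<t_0<t_1.
\]

Kemmochi and Miura \cite[Theorem 1.1]{KM} found migrating length-preserving flows for $0<\ell<cL$, with an unspecified small constant $c$. They conjectured that $c=1$ is admissible, and asked whether the initial curve can be reflectionally symmetric. Miura \cite{MiuraII} then treated the length-penalized flow for small $\lambda\ell^2>0$. He left open whether migration is possible for large $\lambda\ell^2$, and whether a migrating flow can converge to the straight segment.

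Our main results answer these four questions. The lower arc and the lower loop are the locally convex stationary curves in the lower half-plane, recalled in Section \ref{sec:stationary}.

\begin{theorem}[Length-preserving flow]\label{thm:preserving}
Let $0\leq\ell<L$, and consider the length-preserving flow \eqref{eq:flow}, \eqref{eq:BC} of length $L$.
\begin{enumerate}
\item There is a smooth migrating solution that is symmetric about the vertical line through $(\ell/2,0)$ at all times and converges to the lower loop.
\item There is a nonempty open set of initial curves all of whose solutions migrate. If $\ell>0$, the set can be chosen so that all these solutions converge to the lower arc.
\end{enumerate}
\end{theorem}

The range of $\ell$ is optimal, since for $\ell=L$ the only admissible curve is the segment. In the next statement $\hat\lambda\simeq0.70107$ is the constant of M\"uller and Yoshizawa \cite{MuY}, defined in \eqref{eq:hat}.

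\begin{theorem}[Length-penalized flow]\label{thm:penalized}
Let $\lambda>0$ and $\ell\geq0$, and consider the length-penalized flow \eqref{eq:flow}, \eqref{eq:BC}.
\begin{enumerate}
\item There is a smooth migrating solution that is symmetric about the vertical line through $(\ell/2,0)$ at all times and converges to the lower loop.
\item There is a nonempty open set of initial curves all of whose solutions migrate. If $\lambda\ell^2>\hat\lambda$, the set can be chosen so that all these solutions converge to the segment.
\end{enumerate}
\end{theorem}

Openness refers to the $H^4$-topology on constant-speed curves that satisfy \eqref{eq:BC} and, in Theorem \ref{thm:preserving}, have length $L$. Solutions from such curves are understood up to reparameterization and are smooth for $t>0$. Convergence means smooth convergence of the constant-speed parameterizations.

We explain the proof. The constructions in \cite{KM,MiuraII} start near the upper loop and use an energy barrier to steer the flow to the lower arc. These barriers are obtained from the limit $\ell\to0$. We keep the idea of a barrier but change the target. Symmetric curves whose tangent at the midpoint points backwards form an invariant class, and this class contains neither arcs nor the segment. Its only stationary curves with $(L-\ell)B\leq144$ are the upper and lower loops, for every $\ell$. We lift the lower loop into the upper half-plane along an explicit path on which $(L-\ell)B<136$. By connectedness, the flow takes the lifted curve back to the lower loop. This proves (i).

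For $\ell>0$ the loop is unstable, so (ii) needs another argument. We show that, for an open dense set of initial curves, the flow converges to one of the convex arcs or to the segment, and eventually stays on one side of the axis. Take such a flow close to the one in (i). It visits $H_+^\circ$ and then $H_-^\circ$. If it ends in $H_-^\circ$, it is the flow we want. If it ends in $H_+^\circ$, we restart it during its visit to $H_-^\circ$ and reflect it.

We do not decide which alternative occurs. In particular, we do not prove that the loop-sliding solutions computed in \cite{KM} migrate. We also leave open whether a migrating flow can converge to the segment when $0<\lambda\ell^2\leq\hat\lambda$, and we make no claim about closed curves.

Section \ref{sec:existence} proves part (i) of both theorems, and Section \ref{sec:open} proves part (ii).

\section{Existence of migrating elastic flows}\label{sec:existence}

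We treat both flows at once, writing $\En:=B$ in the length-preserving case and $\En:=B+\lambda L$ in the length-penalized case. We identify $\R^2$ with $\mathbf C$. Integrals without limits are over $I$, and $\|\cdot\|$ is the norm of $L^2(I)$. Let $H^j_\ev$ and $H^j_\od$ be the spaces of even and odd $2$-periodic real functions of class $H^j$, and put
\[
X:=H^3_\ev\times\R,\qquad Y:=H^1_\ev\times\R.
\]
A pair $z=(\theta,L)$ with $L>0$ represents the curve $\gamma(x)=L\int_0^xe^{i\theta}$. We always write $u:=\theta'$, so that the signed curvature is $u/L$ and $B=\|u\|^2/L$. The constant-speed $H^4$-curves satisfying \eqref{eq:BC} form the set
\[
M:=\Big\{(\theta,L)\in X\ \Big|\ L>0,\ L\int e^{i\theta}=\ell\Big\},
\]
where $\theta$ and $\theta+2\pi$ are identified, and where $L$ is also prescribed in the length-preserving case.

Let $G(z):=L\int e^{i\theta}$, with $L$ as an additional component in the length-preserving case. This map is a submersion along $M$. Indeed, $\cos\theta$ and $\sin\theta$ are linearly independent if $\theta$ is nonconstant, and at the segment $DG(h,l)=l+i\ell\int h$. Hence $M$ is a smooth manifold.

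Let $P_\pm$ be the set of $z\in M$ such that
\begin{equation}\label{eq:P}
\gamma(I)\subset H_\pm^\circ,\qquad \pm\sin\theta(0)>0,\qquad \pm\sin\theta(1)<0.
\end{equation}
Among curves with the given endpoints, \eqref{eq:P} is an open condition even in the topology of $Y$. The reflection $R(\theta,L):=(-\theta,L)$ exchanges $P_+$ and $P_-$.

\subsection{Long-time existence and convergence}

Global existence and asymptotics for these flows are due to Dall'Acqua--Lin--Pozzi \cite{DLP} and Novaga--Okabe \cite{NO14,NO17}. We also need differentiable dependence on the initial curve, so we rederive these facts in a semilinear setting.

For an odd $2$-periodic function $f$, define
\[
w_f(x):=\int_0^xfu-x\int fu,\qquad \Gamma_zf:=\Big(f'+w_fu,\ -L\int fu\Big).
\]
The function $w_f$ is odd and $2$-periodic. Direct differentiation shows that the variations in the direction $\Gamma_zf$ are
\begin{equation}\label{eq:variation}
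\delta(Le^{i\theta})=L\big((w_f+if)e^{i\theta}\big)',\qquad \delta B=\frac1L\int(2u''+u^3)f.
\end{equation}
Thus $\Gamma_zf$ fixes the endpoints and moves the curve with normal velocity $Lf$. Up to reparameterization and the time change $dt=L^4d\tau$, problem \eqref{eq:flow}, \eqref{eq:BC} is therefore
\begin{equation}\label{eq:z}
\partial_\tau z=\Gamma_zv,\qquad v=v(z):=-2u''-u^3+\mu u,\qquad\mu:=\lambda L^2.
\end{equation}
In the length-preserving case $\mu=\|u\|^{-2}\int(u^4-2u'^2)$, which means that $\int vu=0$. The purely normal flow \eqref{eq:flow} is recovered by composing with the flow of the vector field $-w_v\partial_x$ on $\bar I$. By \eqref{eq:variation}, $G$ is conserved and
\begin{equation}\label{eq:dissipation}
\frac{d}{d\tau}\En=-\frac1L\|v\|^2.
\end{equation}

Equation \eqref{eq:z} reads $\partial_\tau z+Az=F(z)$, where
\[
A(\theta,L):=(2\theta''''+\theta,L),\qquad F(z):=z+\Big((\mu u-u^3)'+w_vu,\ -L\int vu\Big).
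\]
The operator $A$ is positive and self-adjoint in $Y$ with compact resolvent, and $X=D(A^{1/2})$. For each $j\geq1$, the map $F$ is smooth from $H^{j+2}_\ev\times\R$ to $H^j_\ev\times\R$; in the length-preserving case we exclude $u\equiv0$. The standard theory \cite[Sections 3.3--3.5]{Henry} gives a local semiflow $\Phi_\tau$ in $X$ that depends smoothly on the initial value, with derivative solving the linearized equation. Solutions are smooth for $\tau>0$, and up to $\tau=0$ if the initial $\theta$ is a smooth periodic function. Moreover, if a solution stays during $[\tau-1,\tau]$ in a bounded subset of $X$ (on which $\|u\|$ is bounded away from zero, in the length-preserving case), then all its Sobolev norms at time $\tau$ are bounded in terms of this subset. By uniqueness, $\Phi_\tau$ commutes with $R$.

\begin{lemma}\label{lem:global}
Every solution in $M$ is global and has a relatively compact orbit in $M$. All its limit points are stationary, that is, satisfy $v=0$.
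\end{lemma}

\begin{proof}
Let $\rho:=\ell/L$. Poincar\'e's inequality gives $1-\rho^2=\|e^{i\theta}-\rho\|^2\leq\|u\|^2=LB$. Together with \eqref{eq:dissipation} and $L\geq\ell$, this bounds $L$, $1/L$, $\|u\|$ and the time integral of $\|v\|^2$. In the length-preserving case it also bounds $1/\|u\|$.

We claim that $|\mu|\leq C(1+\|v\|)$. Only the length-preserving case needs proof. The function
\begin{equation}\label{eq:force}
\Pi:=(u^2-\mu+2iu')e^{i\theta}\quad\text{satisfies}\quad\Pi'=-ive^{i\theta}.
\end{equation}
Testing against $\int_0^x(e^{-i\theta}-\rho)$, which vanishes at both ends, gives
\[
\Big|\int u^2(1-3\rho\cos\theta)-(1-\rho^2)\mu\Big|=\Big|\operatorname{Re}\int\Pi\,(e^{-i\theta}-\rho)\Big|\leq2\|v\|.
\]
The claim follows because $\rho<1$ is fixed.

Next, $\partial_\tau u+2u''''=\mathcal N:=(\mu u-u^3)''+(w_vu)'$. We have
\[
\|u\|_\infty^2\leq C\|u'\|\leq C\|u''\|,\qquad\|u'\|_{L^4}^2\leq3\|u\|_\infty\|u''\|,
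\]
as well as $\|w_v\|_\infty\leq C\|v\|$ and $\|w_v'\|\leq\|u\|_\infty\|v\|$. Hence $\|\mathcal N\|\leq C(1+\|u'\|+\|v\|)\|u''\|$. Put $y:=\|u''\|^2$. Since $\|u'\|^2\leq C\sqrt y$ and $y\leq C\|u''''\|$,
\[
\frac{dy}{d\tau}\leq-3\|u''''\|^2+\|\mathcal N\|^2\leq\big(-C^{-1}y+C+C\sqrt y+C\|v\|^2\big)y.
\]
So $\frac{d}{d\tau}\log y\leq C\|v\|^2$ whenever $y$ is large, and $y$ is bounded. The solution is thus bounded in $X$ modulo $2\pi$. This gives global existence and, by smoothing, compactness. The energy is constant on the set of limit points, which is invariant, so these points are stationary by \eqref{eq:dissipation}.
\end{proof}

In particular $t\to\infty$ as $\tau\to\infty$, and convergence of a solution in $M$ implies smooth convergence.

\begin{lemma}\label{lem:trap}
Let $M'\subset M$ be closed and invariant, with finitely many stationary points below each energy level. Then the solution from any $z\in M'$ converges to a stationary point $\omega(z)$.

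Moreover, let $z_0\in M'$ and let $U$ be a neighborhood of $z_*:=\omega(z_0)$. For every large $T$ there is a neighborhood $O$ of $z_0$ in $M'$ with the following property: if $z\in O$ and $\En(\omega(z))\geq\En(z_*)$, then $\Phi_\tau z\in U$ for all $\tau\geq T$, and $\omega(z)=z_*$.
\end{lemma}

\begin{proof}
The first assertion holds because the set of limit points is connected. For the second, we may take $U$ to be a small ball whose closure contains no other stationary point of $M'$. It suffices to show that the solution from $z\in M'$ never leaves $U$ if $z$ is close enough to $z_*$ and $\En(\omega(z))\geq\En(z_*)$.

Otherwise there are such points $z_j\to z_*$ whose solutions first reach $\partial U$ at points $y_j$. The exit times tend to infinity by continuous dependence. By smoothing, a subsequence of $y_j$ converges to some $y\in M'\cap\partial U$. Since
\[
\En(z_*)\leq\En(\Phi_1y_j)\leq\En(y_j)\leq\En(z_j)\to\En(z_*),
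\]
we get $\En(\Phi_1y)=\En(y)$. Hence $y$ is stationary, a contradiction.
\end{proof}

\subsection{Stationary solutions}\label{sec:stationary}

The stationary solutions were classified in \cite{Yoshizawa,MuY}. We derive the form that we need.

If $v=0$, then $\Pi$ in \eqref{eq:force} is constant. Integrating $2u'=\operatorname{Im}(\Pi e^{-i\theta})$ shows that $\Pi$ is real if $\ell>0$. If $\ell=0$, we make $\Pi$ real by rotating the curve. Then
\begin{equation}\label{eq:pendulum}
2u'=-\Pi\sin\theta,\qquad u^2-\mu=\Pi\cos\theta.
\end{equation}
Call this point $z_*$, its length $L_*$, and its multiplier $\lambda_*:=\mu/L_*^2$. By \eqref{eq:pendulum}, $z_*$ is an unconstrained critical point in $Y$ of
\begin{equation}\label{eq:Lagrangian}
\mathcal L(\theta,L):=B+\lambda_*L+\frac{\Pi}{L_*^2}\,L\int\cos\theta.
\end{equation}
On $M$, this functional differs from $\En$ by a constant.

Suppose that the curve is not the segment. Then $\Pi\neq0$. We call the curve an \emph{arc} if $\Pi>0$ and a \emph{loop} if $\Pi<0$, and set $\psi:=\theta$ and $\psi:=\theta+\pi$, respectively. With $\alpha^2:=|\Pi|/2$ we have $\psi''+\alpha^2\sin\psi=0$ and $\psi'(0)=\psi'(1)=0$. Hence, modulo $2\pi$,
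\begin{equation}\label{eq:psi}
\psi(x)=\pm2\arcsin\big(\sqrt m\,\sn(\alpha x+\eK,m)\big),\qquad\alpha=2N\eK,
\end{equation}
for some $m\in(0,1)$ and some integer $N\geq1$, called the \emph{mode}. Here $\eK=\eK(m)$ and $\eE=\eE(m)$ are the complete elliptic integrals with parameter $m$. From \eqref{eq:psi},
\begin{equation}\label{eq:formulae}
\int e^{i\psi}=\frac{2\eE}{\eK}-1,\quad \mu=8N^2\eK^2(2m-1),\quad LB=16N^2\eK\big(\eE-(1-m)\eK\big).
\end{equation}
The endpoint condition says that $2\eE/\eK-1$ equals $\ell/L$ for arcs and $-\ell/L$ for loops. Conversely, these formulae define stationary solutions. Recall that $\eE/\eK$ has negative derivative and decreases from $1$ to $0$.

In the length-penalized case \eqref{eq:formulae} gives $m>1/2$ and
\begin{equation}\label{eq:modulus}
\lambda\ell^2=8N^2(2m-1)(2\eE-\eK)^2.
\end{equation}
Therefore no arc of mode one exists if $\lambda\ell^2$ exceeds
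\begin{equation}\label{eq:hat}
\hat\lambda:=\max\{8(2m-1)(2\eE-\eK)^2\mid m\geq\tfrac12,\ 2\eE\geq\eK\}.
\end{equation}

Finally, define the symmetric class
\[
M_\sym:=\{(\varphi-\pi,L)\in M\mid\varphi(1-x)=-\varphi(x)\}.
\]
Its curves satisfy $\gamma(1-x)=\ell-\overline{\gamma(x)}$. It is closed, and it is invariant because $\theta(x)\mapsto-2\pi-\theta(1-x)$ maps solutions of \eqref{eq:z} to solutions.

\begin{lemma}[Basic properties of stationary solutions]\label{lem:stationary}
\leavevmode
\begin{enumerate}
\item An arc or loop of mode one belongs to $P_+$ or $P_-$. We call it upper or lower accordingly.
\item Every loop satisfies $m>1/2$ and $16N^2<(L-\ell)B\leq8\pi^2N^2$.
\item For each $L>\ell$ there is exactly one lower loop $z_L$ of length $L$, and it depends smoothly on $L$. Its multiplier $\lambda_L$ decreases strictly from $\infty$ to $0$, and $\frac{d}{dL}B(z_L)=-\lambda_L$. In particular, the length-penalized flow also has exactly one lower loop.
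\item Every stationary point in $M_\sym$ is a loop of odd mode.
\item Below each energy level, $M_\sym$ contains finitely many stationary points. If $\ell>0$, so does $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:pendulum}, $\operatorname{Im}\gamma=-2Lu/\Pi$. For $N=1$ the function $u$ has no zero in $I$ and has simple zeros at the ends.

(ii) We have $0\geq\int\cos\psi>1-2m$. Since $1-\ell/L=2\eE/\eK$,
\[
(L-\ell)B=32N^2\,\eE\big(\eE-(1-m)\eK\big).
\]
The upper bound follows from $\eE\leq\pi/2$. For the lower bound put $\Delta:=(1-m\sin^2\xi)^{1/2}$. The Cauchy--Schwarz inequality gives
\[
\eE\big(\eE-(1-m)\eK\big)=m\int_0^{\pi/2}\Delta\,d\xi\int_0^{\pi/2}\frac{\cos^2\xi}{\Delta}\,d\xi\geq m>\frac12.
\]

(iii) The equation $2\eE/\eK=1-\ell/L$ determines $m$ as a smooth nonincreasing function of $L$. The lower loop corresponds to the plus sign in \eqref{eq:psi}. By (ii), $\lambda_L=8\eK^2(2m-1)/L^2$ is strictly decreasing and tends to $0$ as $L\to\infty$. As $L\to\ell$ it tends to infinity, since $m\to1$ if $\ell>0$ and $m$ is constant if $\ell=0$. The derivative formula follows from the criticality of \eqref{eq:Lagrangian}, whose last term is constant along the family.

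(iv) We have $u'(\frac12)=0$ and $\theta(\frac12)=-\pi$. So $\Pi$ is real without any rotation, and the curve is not the segment. Since $|\psi|<\pi$ in \eqref{eq:psi}, it is a loop with $\psi(\frac12)=0$. This forces $N$ to be odd.

(v) In the length-preserving case the type of the curve determines $m$, and then $B$ is proportional to $N^2$. In the length-penalized case $m>1/2$ gives $\En\geq2\sqrt\lambda\int|u|\geq2\pi N\sqrt\lambda$, which bounds $N$. For each $N$, equation \eqref{eq:modulus} has finitely many roots in $[\frac12,1)$, because its right-hand side is analytic and tends to infinity as $m\to1$. Finally, $\mu=\lambda L^2$ determines $L$.
\end{proof}

\subsection{Flows converging to the lower loop}

Define the energy level
\[
\En_\sharp:=\begin{cases}144/(L-\ell)&\text{in the length-preserving case},\\ \lambda\ell+24\sqrt\lambda&\text{in the length-penalized case}.\end{cases}
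\]
Let $S\subset Y$ consist of the pairs that satisfy the constraints and the symmetry defining $M_\sym$, and have $\En<\En_\sharp$.

\begin{proposition}[Convergence to the lower loop]\label{prop:loop}
Suppose that a $Y$-continuous path in $S$ joins the lower loop to a point $\bar z$. Then there are smooth $z_0\in M_\sym$, arbitrarily close to $\bar z$ in $Y$, whose solutions converge to the lower loop.
\end{proposition}

\begin{proof}
Loops of mode $N\geq3$ have $(L-\ell)B>144$, and hence $\En>\En_\sharp$. In the length-penalized case this uses $\En\geq\lambda\ell+2\sqrt{\lambda(L-\ell)B}$. By Lemmas \ref{lem:trap} and \ref{lem:stationary}, every solution in $S\cap M$ therefore converges to the upper or the lower loop. The two loops have equal energy, so Lemma \ref{lem:trap} shows that $\omega$ is locally constant on $S\cap M$ in the topology of $X$. It remains to regularize the path.

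Write it as $(\varphi_\sigma-\pi,L_\sigma)$, $\sigma\in[0,1]$, with the lower loop at $\sigma=0$. Let $\varphi_{\sigma,\varepsilon}$ be the convolution of $\varphi_\sigma$ with an even mollifier of width $\varepsilon$, and let $\varphi_{\sigma,0}:=\varphi_\sigma$. Consider
\[
\tilde\varphi_{\sigma,\varepsilon}:=\varphi_{\sigma,\varepsilon}+\eta\sin\varphi_{\sigma,\varepsilon},\qquad\eta\in\R.
\]
This function is even about $0$ and odd about $\frac12$, so $\int\sin\tilde\varphi_{\sigma,\varepsilon}=0$. At $\varepsilon=\eta=0$, the $\eta$-derivative of $\int\cos\tilde\varphi_{\sigma,\varepsilon}$ is $-\int\sin^2\varphi_\sigma$. It is negative, since $\varphi_\sigma\equiv0$ would violate the constraint. By the implicit function theorem and compactness, there is a continuous $\eta(\sigma,\varepsilon)$ on some $[0,1]\times[0,\varepsilon_0]$ such that $\eta(\sigma,0)=0$ and $\int\cos\tilde\varphi_{\sigma,\varepsilon}=-\ell/L_\sigma$.

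If $\varepsilon_0$ is small, all the pairs $(\tilde\varphi_{\sigma,\varepsilon}-\pi,L_\sigma)$ belong to $S$. First increase $\varepsilon$ from $0$ to $\varepsilon_0$ at $\sigma=0$, and then increase $\sigma$ to $1$. Since the loop is smooth, this is an $X$-continuous path in $S\cap M$, and so $\omega$ is constant along it. Its endpoint is smooth and tends to $\bar z$ in $Y$ as $\varepsilon_0\to0$.
\end{proof}

\subsection{Choice of well-prepared initial data}

\begin{lemma}[Lifting the lower loop]\label{lem:lift}
There is a $Y$-continuous path in $S$ from the lower loop to a point $\bar z$ that satisfies \eqref{eq:P} with the upper sign.
\end{lemma}

\begin{proof}
In the length-penalized case we first fix $L:=\ell+12/\sqrt\lambda$. In both cases a curve of length $L$ then has $\En<\En_\sharp$ exactly when $(L-\ell)B<144$. We describe curves on $[0,\frac12]$ and extend them by symmetry.

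\emph{Step 1: Segments and circular arcs.} Let $(a,b)$ run along the broken line from $(\frac\pi2,\frac32)$ through $(\frac\pi2,0)$ to $(0,0)$. Note that $b\cos a=0$ throughout. Define $r>0$ by
\[
L-\ell=2r(\pi+a+\sin a+b).
\]
Starting from the origin, concatenate the following pieces, some of which may have zero length:
\begin{itemize}
\item a segment of length $br$ with $\theta=a$;
\item a circular arc of radius $r$ on which $\theta$ decreases from $a$ to $0$;
\item a segment of length $\ell/2$ with $\theta=0$;
\item a semicircle of radius $r$ on which $\theta$ decreases from $0$ to $-\pi$;
\item a segment of length $r\sin a$ with $\theta=-\pi$.
\end{itemize}
This half-curve has length $L/2$ and horizontal displacement $\ell/2$. Its symmetric extension thus satisfies the constraints, and it depends continuously on $(a,b)$ in $Y$. Since $B=2(\pi+a)/r$,
\[
(L-\ell)B=4(\pi+a)(\pi+a+\sin a+b)\leq9\pi^2+15\pi<136.
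\]
So all these curves belong to $S$. Let $\bar z$ be the curve with $(a,b)=(\frac\pi2,\frac32)$. It leaves the origin vertically, rises to height $5r/2$, and descends to height $r/2$ at its midpoint. Hence it satisfies \eqref{eq:P} with the upper sign.

\emph{Step 2: Interpolation.} Let $\varphi_0-\pi$ be the angle function of the curve with $(a,b)=(0,0)$, and let $\varphi_1-\pi$ be that of $z_L$. On $[0,\frac12)$ we have $0<\varphi_0\leq\pi$ and $0<\varphi_1<\pi$, and both functions vanish at $\frac12$. For $\sigma\in[0,1]$ define $\varphi_\sigma:[0,\frac12]\to[0,\pi]$ by
\[
\cos\varphi_\sigma=(1-\sigma)\cos\varphi_0+\sigma\cos\varphi_1,
\]
and extend it oddly about $\frac12$. This preserves the constraints. For $\sigma>0$, almost everywhere on $(0,\frac12)$,
\begin{align*}
\varphi_\sigma'\sin\varphi_\sigma&=(1-\sigma)\varphi_0'\sin\varphi_0+\sigma\varphi_1'\sin\varphi_1,\\
\sin^2\varphi_\sigma&\geq(1-\sigma)\sin^2\varphi_0+\sigma\sin^2\varphi_1>0.
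\end{align*}
As in the usual proof of the convexity of the Fisher information, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:convex}
(\varphi_\sigma')^2\leq(1-\sigma)(\varphi_0')^2+\sigma(\varphi_1')^2.
\end{equation}
In particular the $\varphi_\sigma$ are uniformly Lipschitz. For almost every $x$, the derivative $\varphi_\sigma'(x)$ is continuous in $\sigma\in[0,1]$; at $\sigma=0$ on the set $\{\varphi_0=\pi\}$ this follows from \eqref{eq:convex}. By dominated convergence the path is continuous in $Y$. By \eqref{eq:convex} and Lemma \ref{lem:stationary} (ii), it satisfies $(L-\ell)B\leq8\pi^2<144$, so it lies in $S$.

\emph{Step 3: Adjusting the length.} In the length-preserving case the proof is complete. In the length-penalized case we continue along the family $z_L$ until $\lambda_L=\lambda$. The energy decreases on the way, because $\frac{d}{dL}\En(z_L)=\lambda-\lambda_L$ and $\lambda_L$ is decreasing.
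\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:preserving} (i) and \ref{thm:penalized} (i)]
Since \eqref{eq:P} is an open condition, Lemma \ref{lem:lift} and Proposition \ref{prop:loop} give a smooth $z_0\in M_\sym\cap P_+$ whose solution converges to the lower loop. The sets $P_\pm$ are open and the lower loop belongs to $P_-$. Hence the solution lies in $P_+$ for all small times and in $P_-$ for all large times.
\end{proof}

\section{Open sets of migrating elastic flows}\label{sec:open}

\subsection{The linearized flow}

The first lemma is a standard consequence of backward uniqueness for the adjoint equation, cf.\ \cite[Section 7.3]{Henry}. We use the Dirichlet quotient argument of \cite{BT}.

\begin{lemma}\label{lem:dense}
For $z\in M$ and $T>0$, the map $D\Phi_T(z):T_zM\to T_{\Phi_Tz}M$ has dense range.
\end{lemma}

\begin{proof}
Give $X$ the Hilbert norm $|g|:=\|A^{1/2}g\|_Y$. Then $A$ is self-adjoint in $X$ with form domain $V:=H^5_\ev\times\R$, and $V\subset X\subset Y=V'$ is a Gelfand triple. The function $h(\tau):=D\Phi_\tau(z)h_0$ solves $\partial_\tau h+Ah=Q(\tau)h$, where $Q(\tau):=DF(\Phi_\tau z):X\to Y$ is continuous in $\tau$. The transposes $Q(\tau)^*:V\to X$ are uniformly bounded on $[0,T]$.

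Suppose that $g_0\neq0$ is orthogonal to $D\Phi_T(z)X$. Let $g\in L^2(0,T;V)\cap H^1(0,T;V')$ be the variational solution of
\[
\partial_\tau g+Ag=Q(T-\tau)^*g,\qquad g(0)=g_0.
\]
The inner product of $h(\tau)$ and $g(T-\tau)$ is constant for every $h_0$, so $g(T)=0$.

On the other hand, $Q^*g\in L^2(0,T;X)$, so $g$ is a strong solution in $X$ for positive times. As long as $g\neq0$, the quotient $\Lambda:=|A^{1/2}g|^2/|g|^2$ satisfies
\[
\tfrac12|g|^2\partial_\tau\Lambda=-|Ag-\Lambda g|^2+(Q^*g,Ag-\Lambda g)_X\leq\tfrac14|Q^*g|^2\leq C\Lambda|g|^2.
\]
Thus $\Lambda$ stays bounded after any small positive time. Since $\partial_\tau\log|g|\geq-\Lambda-C\sqrt\Lambda$, the function $g$ cannot reach zero. This contradiction shows that $D\Phi_T(z)X$ is dense in $X$.

Now let $k\in T_{\Phi_Tz}M$, and choose $h_j\in X$ with $D\Phi_T(z)h_j\to k$. Since $G\circ\Phi_T=G$, we have $DG(z)h_j\to0$. As $DG(z)$ is onto, we can move $h_j$ into $T_zM$ by corrections that tend to zero.
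\end{proof}

Fix a stationary point $z_*=(\theta,L)$ with $\Pi$ real, and write $\Gamma:=\Gamma_{z_*}$. Let $Z:=H^0_\od$ in the length-penalized case and $Z:=\{f\in H^0_\od\mid\int fu=0\}$ in the length-preserving case. Put $\mathcal D:=Z\cap H^4_\od$.

The map $\Gamma:\mathcal D\to T_{z_*}M$ is an isomorphism. It is well defined and injective by \eqref{eq:variation}. Given $(h,l)\in T_{z_*}M$, define $w,f\in H^4_\od$ by
\[
L(w+if)e^{i\theta}=\int_0^x(l+iLh)e^{i\theta}.
\]
Then $w'-fu=l/L$ and $f'+wu=h$. Hence $l=-L\int fu$, $w=w_f$, and $\Gamma f=(h,l)$.

Define $J:=-Dv(z_*)\Gamma$ on $\mathcal D$.

\begin{lemma}\label{lem:J}
The operator $J$ is self-adjoint in $Z$, is bounded below, and has compact resolvent. For $f,g\in\mathcal D$ we have $D\Phi_\tau(z_*)\Gamma f=\Gamma e^{-\tau J}f$ and
\begin{equation}\label{eq:Hessian}
D^2\mathcal L(z_*)(\Gamma f,\Gamma g)=\frac1L\int(Jf)g.
\end{equation}
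\end{lemma}

\begin{proof}
The range of $J$ lies in $Z$; in the length-preserving case this follows by differentiating $\int vu=0$. By \eqref{eq:variation}, for every $z$ near $z_*$,
\[
D\mathcal L(z)\Gamma_zg=-\frac1L\int vg+\frac{\mu-\lambda_*L^2}{L}\int ug,
\]
with the right-hand side evaluated at $z$. In the length-penalized case the last term is zero. In the length-preserving case both of its factors vanish at $z_*$. Differentiating at $z_*$, where $D\mathcal L=0$ and $v=0$, gives \eqref{eq:Hessian}. So $J$ is symmetric.

Let $P$ be the orthogonal projection of $H^0_\od$ onto $Z$. Since $u$ is smooth, the symmetric operator $JP$ is the sum of $2\partial_x^4$ and an operator that is bounded from $H^{j+2}_\od$ to $H^j_\od$ for all $j\geq0$. The Kato--Rellich theorem gives the spectral assertions, and the eigenfunctions are smooth. The linearization of \eqref{eq:z} at $z_*$ is $\partial_\tau k=\Gamma Dv(z_*)k$. This proves the formula for $D\Phi_\tau(z_*)$ on eigenfunctions, and by density on $\mathcal D$.
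\end{proof}

Let $\nu_1<\nu_2$ be the two smallest distinct eigenvalues of $J$. The instability of loops and of higher modes is known \cite{Maddocks,MiY,MuY}. We need it in the following spectral form.

\begin{lemma}\label{lem:spectrum}
Let $z_*$ be an arc or a loop.
\begin{enumerate}
\item The kernel of $J$ has dimension at most one.
\item If $N\geq2$, or if $\ell>0$ and $z_*$ is a loop, then $\nu_1<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\mathcal H:=\{h\in H^1(I)\mid\int he^{i\psi}=0\}$ consider
\[
q(h,k):=\int(h'k'-\alpha^2hk\cos\psi)=\frac L2D^2\mathcal L(z_*)\big((h,0),(k,0)\big).
\]
The functions $h$ with $(h,0)\in T_{z_*}M$ are dense in $\mathcal H$.

We first show that every $h\in\mathcal H$ with $q(h,\cdot)=0$ on $\mathcal H$ is constant. Such an $h$ satisfies
\[
h''+\alpha^2h\cos\psi=c_1\sin\psi+c_2\cos\psi,\qquad h'(0)=h'(1)=0,
\]
for some $c_1,c_2\in\R$. The function $k:=h-c_2/\alpha^2$ belongs to the three-dimensional space defined by $k''+\alpha^2k\cos\psi\in\R\sin\psi$. The three functionals
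\[
k'(0),\qquad k'(1),\qquad\int k\sin\psi
\]
vanish at this function. The same space contains $u$, $xu$ and $\partial_m\psi$, where \eqref{eq:psi} is differentiated at fixed $N$. On these functions the functionals form a triangular matrix with diagonal entries $u'(0)$, $u'(1)$ and $-2\frac{d}{dm}(\eE/\eK)$. All three are nonzero, so $k=0$.

(i) Let $Jf=0$ and $(h,l):=\Gamma f$. If $l=0$, then $h$ is constant by \eqref{eq:Hessian} and the preceding paragraph. For $\ell>0$ the only constant in $\mathcal H$ is zero, so $f\mapsto l$ is injective on $\ker J$. For $\ell=0$ it suffices to show that $l=0$, which is automatic in the length-preserving case. In the length-penalized case $(0,1)$ is tangent to $M$ and $\int he^{i\theta}=0$. Using \eqref{eq:pendulum},
\[
0=D^2\mathcal L(z_*)\big((h,l),(0,1)\big)=\frac{2B}{L^2}\,l-\frac{2\Pi}{L^2}\int h\sin\theta=\frac{2B}{L^2}\,l.
\]

(ii) It suffices to show that $q(h,h)<0$ for some $h\in\mathcal H$. If $N\geq2$, let $h$ equal $u$ on $[0,2/N]$ and zero elsewhere. Then $h\in\mathcal H$, since $\psi$ has period $2/N$. Also $q(h,h)=0$, since $u''+\alpha^2u\cos\psi=0$. If $q$ were nonnegative, $h$ would lie in its kernel and hence be constant, which is false.

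For a loop with $N=1$ and $\rho:=\ell/L>0$, put $\beta:=\rho^{-1}\int u\cos\psi=2\rho^{-1}\sin\psi(1)\neq0$. Since $\int e^{i\psi}=-\rho$ and $\int u\sin\psi=0$, the function $h:=u+\beta$ belongs to $\mathcal H$, and
\[
q(h,h)=-2\alpha^2\beta^2\rho+\alpha^2\beta^2\rho<0.\qedhere
\]
\end{proof}

\subsection{Flows that settle on one side}

We use the classical method of invariant cones. Identify a neighborhood of $z_*$ in $M$ with a neighborhood of $0$ in $\mathcal D$, by a smooth chart whose derivative at $z_*$ is $\Gamma^{-1}$. Write $f=f_1+f_2$, where $f_1$ is the projection onto the eigenspace of $\nu_1$. Choose an equivalent norm $|f|=|f_1|+|f_2|$ on $\mathcal D$ such that
\[
|e^{-\tau J}f_1|=e^{-\nu_1\tau}|f_1|,\qquad|e^{-\tau J}f_2|\leq e^{-\nu_2\tau}|f_2|.
\]
For example, one can take the graph norm of $J$ on each summand. Let $U_\delta:=\{|f|<\delta\}$ and $\mathcal C:=\{|f_2|<|f_1|\}$, and let $\Psi$ denote $\Phi_1$ in this chart.

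Fix $a,b$ with $e^{-\nu_2}<b<a<e^{-\nu_1}$, taking $a>1$ if $\nu_1<0$. The Lipschitz constant of $\Psi-e^{-J}$ on $U_\delta$ tends to zero with $\delta$. Hence, for small $\delta$ and $y,\tilde y\in U_\delta$, the differences $d:=y-\tilde y$ and $d^+:=\Psi y-\Psi\tilde y$ satisfy
\begin{align}
d\in\mathcal C&\implies d^+\in\mathcal C\ \text{ and }\ |d_1^+|\geq a|d_1|,\label{eq:cone1}\\
d\notin\mathcal C&\implies|d_2^+|\leq b|d_2|.\label{eq:cone2}
\end{align}

If $\nu_1$ is simple, then $\mathcal C$ has two components $\pm\mathcal C_0$, and $d^+$ in \eqref{eq:cone1} lies in the same component as $d$. We then write $\tilde y\prec y$ for $y-\tilde y\in\mathcal C_0$, so that $\Psi$ preserves $\prec$ on $U_\delta$. Suppose that $y^-\prec y\prec y^+$ and that all iterates of $y^\pm$ lie in $U_{\delta/5}$. The first component of $y$ lies between those of $y^\pm$, so $|y-y^-|\leq2|y^+-y^-|$ and $y\in U_\delta$. By induction,
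\begin{equation}\label{eq:sandwich}
\Psi^ny\in U_\delta,\qquad|\Psi^ny-\Psi^ny^-|\leq2|\Psi^ny^+-\Psi^ny^-|\qquad\text{for all }n\geq0.
\end{equation}

\begin{proposition}\label{prop:generic}
Let $\ell>0$ and $T_0>0$, and let $O\subset M$ be nonempty and open. Then there are $z\in O$, $T>T_0$, an open neighborhood $W$ of $\Phi_Tz$ in $M$, and a sign $\pm$, such that all solutions starting in $W$ stay in $P_\pm$ forever. These solutions have a common limit, which is an arc of mode one or the segment.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:stationary} (v), the function $\En\circ\omega$ attains its minimum over $O$ at some $z_0$. We apply the above construction at $z_*:=\omega(z_0)$, with $\delta$ as small as is required below. By Lemma \ref{lem:trap} there are $T>T_0$ and a neighborhood $O'\subset O$ of $z_0$ such that all solutions starting in $\Sigma:=\Phi_T(O')$ stay in $U_{\delta/5}$ and converge to $z_*$.

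The cone $\mathcal C$ is open. By Lemma \ref{lem:dense}, $\Sigma$ therefore contains a $C^1$-curve through $y:=\Phi_Tz_0$ whose tangent at $y$ lies in $\mathcal C$. On this curve choose $y^\pm$ with $y^+-y\in\mathcal C$ and $y-y^-\in\mathcal C$, and with $y^-\prec y\prec y^+$ if $\nu_1$ is simple. By \eqref{eq:cone1},
\begin{equation}\label{eq:growth}
|\Psi^ny^+-\Psi^ny|\geq a^n|(y^+-y)_1|>0\qquad\text{for all }n\geq0.
\end{equation}
The left-hand side is bounded, so $\nu_1\geq0$. By Lemma \ref{lem:spectrum} (ii), $z_*$ is an arc of mode one or the segment.

\emph{Case 1: $z_*$ is an arc.} Then $z_*\in P_\pm$ for one sign, and $\Phi_\tau(U_\delta)\subset P_\pm$ for $\tau\in[0,1]$ if $\delta$ is small. If $\nu_1>0$, then $\Psi$ is a contraction of $U_\delta$, and we take $W:=U_\delta$. If $\nu_1=0$, this eigenvalue is simple by Lemma \ref{lem:spectrum} (i). We then take $W:=\{f\mid y^-\prec f\prec y^+\}$ and use \eqref{eq:sandwich}.

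\emph{Case 2: $z_*$ is the segment.} The flow is then length-penalized, $\Gamma f=(f',0)$, and $Jf=2f''''-\lambda\ell^2f''$. So $\nu_1$ is positive and simple, with eigenfunction $\sin\pi x$. Here we use the chart that assigns to a curve the function $f\in H^4_\od$ with $f''=u$, and the norms
\[
|f_1|:=\|f_1''\|_\infty,\qquad|f_2|:=\|f_2''''\|.
\]
The function $f_2''$ vanishes at both ends and $\|f_2'''\|_\infty\leq|f_2|$. Hence $f_2''(x)$ is bounded in absolute value by $\frac12|f_2|\sin\pi x$. It follows that $u$ has no zero in $I$ if $|f_2|<2|f_1|$. If also $\|\theta\|_\infty<\pi/2$, then $\sin\theta$ is strictly monotone with mean zero, and the curve belongs to $P_+\cup P_-$.

Some iterate of $y$ or $y^+$ lies in $\mathcal C$. Otherwise \eqref{eq:cone2} with $\tilde y=0$ would show that both sequences are $O(b^n)$, contrary to \eqref{eq:growth}. After increasing $T$, we thus find $z\in O$ with $\Phi_Tz\in\mathcal C\cap U_\delta$. Let $W$ be the component of $\mathcal C\cap U_\delta$ containing this point.

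Since $\nu_1>0$, the map $\Psi$ is a contraction of $U_\delta$, and it maps $W$ into itself. Moreover, $\Phi_\tau f=e^{-\tau J}f+O(|f|^2)$ uniformly for $\tau\in[0,1]$. So if $\delta$ is small, all solutions from $W$ satisfy $|f_2|<2|f_1|$ and $\|\theta\|_\infty<\pi/2$ at all times. They stay in $P_+\cup P_-$, and by connectedness in the same one of these two sets.
\end{proof}

\subsection{The reflection argument}

\begin{proof}[Proof of Theorems \ref{thm:preserving} (ii) and \ref{thm:penalized} (ii)]
Suppose first that $\ell>0$. By part (i) there is $T_0>0$ such that the open set
\[
O:=P_+\cap\Phi_{T_0}^{-1}(P_-)
\]
is nonempty. Take $z$, $T$, $W$ and the sign from Proposition \ref{prop:generic}. If the sign is negative, put
\[
\mathcal U:=P_+\cap\Phi_T^{-1}(W),
\]
which contains $z$. If it is positive, put
\[
\mathcal U:=R\big(P_-\cap\Phi_{T-T_0}^{-1}(W)\big),
\]
which contains $R\Phi_{T_0}z$. In either case $\mathcal U$ is a nonempty open subset of $P_+$, and every solution from $\mathcal U$ eventually stays in $P_-$. So all these solutions migrate, and their limit is a lower arc or the segment. In the length-preserving case the segment is not admissible. In the length-penalized case with $\lambda\ell^2>\hat\lambda$ there is no arc of mode one. This identifies the limits.

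Now let $\ell=0$, and let $z_*$ be the lower loop. Every stationary point is a rotated loop, and $m$ is determined by $2\eE=\eK$. By \eqref{eq:formulae} its energy is proportional to $N^2$ in the length-preserving case and to $N$ in the length-penalized case. Lemma \ref{lem:global} then shows that $z_*$ minimizes $\En$ on $M$, so $\nu_1\geq0$ by \eqref{eq:Hessian}.

The rotations of $z_*$ form a curve of stationary points, whose tangent lies in $\ker J$. By Lemma \ref{lem:spectrum} (i), $\nu_1=0$ is simple, and small rotations in the two directions give fixed points $y^-\prec0\prec y^+$ in $U_{\delta/5}$. The set $W:=\{f\mid y^-\prec f\prec y^+\}$ is an open neighborhood of $z_*$. If $\delta$ is small, all solutions from $W$ stay in $P_-$ by \eqref{eq:sandwich}. By part (i), the open set $P_+\cap\Phi_T^{-1}(W)$ is nonempty for large $T$, and all solutions from it migrate.
\end{proof}

\end{document}
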